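\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mb}{\overline M}
\newcommand{\Nb}{\overline N}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\codeg}{\operatorname{codeg}}
\newcommand{\Est}{E_{\mathrm{st}}}
\newcommand{\pro}[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Decomposing $\Q$-Gorenstein polytopes of arbitrary index}
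\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the free-join theorem of Knupfer and Nill, which concerns Gorenstein polytopes of negative Calabi-Yau dimension, to a decomposition theorem for $\Q$-Gorenstein polytopes of every Calabi-Yau dimension. It shows that if a $d$-dimensional $\Q$-Gorenstein polytope of index $r>\frac d2$ is not a free join, then $r$ equals $\frac{d+2}{2}$, $\frac{d+1}{2}$ or $\frac d2+\frac16$. In the first case the polytope is Gorenstein and compressed. Moreover, every $\Q$-Gorenstein polytope with $r>\frac{19}{40}(d+1)$ has a facet of width one or is a pyramid of height two. The best constant here, which we do not determine, is at least $\frac25$. As an application, we prove that the leading coefficient of a nonzero stringy $E$-polynomial is a power of two. This answers a question of Batyrev and Nill.
\end{abstract}

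\maketitle

\section{Introduction and main applications}

We begin with those consequences of our decomposition theorem (Theorem~\ref{main}) that need little notation. They are deduced from it in Section~2.

\subsection{The setting}

Let $M\cong\Z^d$, and let $P\subset M_\R$ be a $d$-dimensional polytope with vertices in $M$. It is {\em Gorenstein of index $r$} if $r$ is a positive integer and some lattice point of $rP$ has lattice distance one from all facets of $rP$. These polytopes arose in the work of Batyrev and Borisov on mirror symmetry, see \cite{BN08}. We drop both integrality requirements and call $P$ {\em $\Q$-Gorenstein of index $r\in\Q_{>0}$} if some rational point of $rP$ has lattice distance one from all facets of $rP$. For the polarized toric variety $(X,L)$ of $P$ this says $-K_X\sim_\Q rL$. The class contains all lattice simplices, whereas each dimension has only finitely many Gorenstein polytopes up to isomorphism. The {\em Calabi-Yau dimension} of $P$ is
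\[
n(P):=d+1-2r.
\]

The {\em width} of a facet is the largest lattice distance of a vertex from it. A polytope of positive dimension with a facet of width one is a {\em Cayley polytope}, that is, it has lattice width one. If all facets have width one, $P$ is {\em compressed}. If a facet contains all vertices but one and has width $h$, then the remaining vertex is an {\em apex of height $h$}, and $P$ is a {\em pyramid of height $h$}. For $h=1$ this is a {\em lattice pyramid}. A point has one facet, the empty face, of width one.

\subsection{Free joins and the largest values of the index}

The {\em free join} of lattice polytopes $P_1,P_2$ is $\conv(P_1\times\{0\}\times\{0\},\{0\}\times P_2\times\{1\})$. Knupfer and Nill \cite[Theorem~1.1]{KN26} recently proved that a Gorenstein polytope of index $r>\frac{d+2}{2}$ is isomorphic to a free join, as conjectured in \cite{Nil24}. Our first result allows a rational index and reaches down to $\frac d2$.

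\begin{theorem}\label{index}
Let $P$ be a $d$-dimensional $\Q$-Gorenstein polytope of index $r>\frac d2$ that is not a free join. Then one of the following holds:
\begin{enumerate}
\item $r=\frac{d+2}{2}$, and $P$ is Gorenstein and compressed;
\item $r=\frac{d+1}{2}$, and all facets of $P$ have width at most two;
\item $r=\frac d2+\frac16$.
\end{enumerate}
\end{theorem}

All three cases occur. With $\Delta_k$ the standard $k$-simplex, examples are $\Delta_k\times\Delta_k$, $2\Delta_d$ and $[0,3]$. The statements on widths go beyond \cite{KN26} also for Gorenstein polytopes. In case (i) they imply that $P$ has a regular unimodular triangulation \cite{Sul06}, and hence a unimodal $h^*$-polynomial \cite{BR07}.

The Batyrev-Juny pyramid theorem, proved in \cite{Nil24}, extends in the same way.

\begin{corollary}\label{bj}
A $d$-dimensional $\Q$-Gorenstein polytope of index $r>\frac23(d+1)$ is a lattice pyramid.
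\end{corollary}

For arbitrary lattice polytopes, the known results give Cayley structures. They apply if the $\Q$-codegree is at least $\frac{d+2}{2}$ \cite{DHNP13}, and more generally if the codegree exceeds $\frac{d+2}{2}$. The latter is a very recent theorem of Hofscheier and Kurylenko \cite{HK26}, who also point to independent work of de Castro. One cannot expect joins in this generality, see Example~\ref{ex:hypothesis}.

\subsection{Positive Calabi-Yau dimension}

The Cayley theorem for Gorenstein polytopes in \cite{HNP09} and the decomposition theorem in \cite{KN26} require $n(P)<0$. For $n(P)=0$, Tsuchiya \cite{Tsu26} described the Gorenstein simplices by binary codes. The following result holds for every value of $n(P)$.

\begin{theorem}\label{apex}
Let $P$ be a $d$-dimensional $\Q$-Gorenstein polytope without facets of width one. Then $n(P)\ge0$, and $P$ has at least $d+1-20\,n(P)$ apexes of height two.

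In particular, every $\Q$-Gorenstein polytope of index $r>\frac{19}{40}(d+1)$ has a facet of width one or is a pyramid of height two.
\end{theorem}

Since Gorenstein polytopes of bounded dimension are finite in number, we get at once:

\begin{corollary}
For each $n$ there are, up to isomorphism, only finitely many Gorenstein polytopes of Calabi-Yau dimension $n$ that are neither Cayley polytopes nor pyramids.
\end{corollary}

The linear order in Theorem~\ref{apex} is optimal, but we have not found the best constant. By Example~\ref{ex:constant}, the number $20$ cannot be replaced by anything less than $5$.

\subsection{Applications to the stringy $E$-polynomial}

Batyrev and Nill \cite{BN08} attached a stringy $E$-function $\Est(P;u,v)$ to every Gorenstein polytope. It is a polynomial \cite{NS13}, and it has degree $2n(P)$ unless it vanishes \cite{KN26}. They asked whether its leading coefficient is always a power of two, see \cite[Remarks~4.11 and~4.22]{BN08} and \cite[Section~6]{NS13}.

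\begin{theorem}\label{stringy}
Let $P$ be a Gorenstein polytope of Calabi-Yau dimension $n$ with $\Est(P;u,v)\ne0$. Then the leading coefficient of $\Est(P;u,v)$ is a power of two. Moreover,
\[
\Est(P;u,0)=(-u)^n\,\Est(P;u^{-1},0).
\]
\end{theorem}

The first assertion rests on our analysis of Calabi-Yau dimension zero. The second is Conjecture~3.3(3) in \cite{NS13}. It comes out of the same computation, and it could also be derived from \cite{KN26}.

\medskip

Section~2 introduces packings and cores, states the main theorem, and derives the results above. Its proof occupies the other two sections. Section~3 splits off the free factors of negative Calabi-Yau dimension. Section~4 treats polytopes without facets of width one.

\subsection*{Acknowledgment}
Several ideas are taken from earlier work. Obtaining Cayley structures from the coefficients of the height functional goes back to \cite{HNP09,DHNP13}. Centrally thin polytopes were introduced in \cite{KN26}, and the mixed degree was applied to this problem in \cite{Nil24,KN26}. The comparison of lattice points in Lemma~\ref{lem:split} is modelled on the proof of \cite[Theorem~3.6]{NS13}. Expressions of the height functional with coefficients $1$ and $\frac12$ appear in \cite{BL18}. Section~4.1 imitates the splitting of squares and the list of simple singularities in singularity theory.

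\section{The main result}

\subsection{Cones and joins}

Put $\Mb:=M\oplus\Z$, with dual lattice $\Nb$, and $D:=d+1$. Let $V\subset\Mb$ be the vertex set of $P\times\{1\}$, let $C$ be the cone it spans, and let $\eta\in\Nb$ be the height functional. Let $W\subset\Nb$ be the set of primitive ray generators of $C^\vee$. We identify $W$ with the set of facets of $P$, and we say that $w\in W$ {\em misses} $v\in V$ if $\pro wv>0$.

The polytope $P$ is $\Q$-Gorenstein if and only if there is a point $\xi\in\Mb_\R$ with $\pro w\xi=1$ for all $w\in W$. Its index is then $r=\pro\eta\xi$. It is Gorenstein if and only if $\xi\in\Mb$. In this case the dual Gorenstein polytope is $P^\times=\conv(W)$, and duality exchanges $(V,\xi)$ and $(W,\eta)$.

From now on $P$ is $\Q$-Gorenstein, and $n:=n(P)$. As $\xi$ and $\eta$ are interior points of $C$ and $C^\vee$, they are combinations of all of $V$, respectively all of $W$, with positive coefficients.

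The polytope $P$ is a {\em join} of two nonempty faces if $C$ is the direct sum of their cones. Equivalently, the two faces partition $V$, and no facet misses a vertex of each. The join is free if and only if $\Mb$ is also the direct sum of its intersections with the spans of the two cones \cite[Section~4]{NS13}. We then call the faces {\em free factors}, and we count $P$ itself as a free factor.

Consider the bipartite graph on $V\sqcup W$ in which each facet is adjacent to the vertices it misses. Its connected components give the unique decomposition of $P$ as a join of faces that are not joins. We call these faces the {\em components} of $P$. For a set $A$ of components, let $F_A$ be their convex hull and $W_A$ the set of facets missing a vertex of $F_A$. Let $\xi_A\in\lin F_A$ and $\eta_A\in\lin W_A$ be the corresponding summands of $\xi$ and $\eta$. The number
\[
n_A:=\dim F_A+1-2\pro{\eta_A}{\xi_A}
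\]
is additive in $A$. If $F_A$ is a free factor, or if $\xi_A\in\Mb$, then the elements of $W_A$ restrict to the primitive facet normals of $F_A$. In these cases $F_A$ is $\Q$-Gorenstein with distinguished point $\xi_A$, and $n(F_A)=n_A$. We set $n(\emptyset):=0$.

\subsection{Packings and cores}

For $J\subset W$ write $\chi_J:=\sum_{w\in J}w$.

\begin{definition}
A set $J\subset W$ is a {\em $k$-packing} if $\pro{\chi_J}{v}\le k$ for all $v\in V$.
\end{definition}

Let $J$ be a $1$-packing. For $w\in J$, the vertices missed by $w$ span a face $P_w$, and these faces are disjoint. Let $V_J$ be the union of their vertex sets, and let $L_J:=\lin V_J$. Then $P$ has a Cayley decomposition whose factors are the $P_w$ and, if it is nonempty, $\conv(V\setminus V_J)$. We define the {\em surplus} of $J$ as
\[
\sigma(J):=\dim L_J-2|J|=\dim\Bigl(\sum_{w\in J}P_w\Bigr)-|J|.
\]
We write $P/J$ for the image of $\conv(V\setminus V_J)$ in $\Mb_\R/L_J$. If $J$ is maximal under inclusion, we call $P/J$ a {\em core} of $P$.

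\begin{lemma}\label{lem:core}
The polytope $P/J$ is empty or $\Q$-Gorenstein, and $n(P/J)=n-\sigma(J)$. A core has no facet of width one.
\end{lemma}

\begin{proof}
The lattice point $\eta-\chi_J$ of $C^\vee$ is $0$ on $V_J$ and $1$ on the other vertices. Hence $V_J$ spans a face of $C$, and the image of $C$ modulo $L_J$ is the cone over $P/J$, with height functional $\eta-\chi_J$. Its primitive facet normals are the $w\in W$ that vanish on $L_J$. The image of $\xi$ takes the value $1$ on all of them and has height $r-|J|$. This gives the first statement. A facet of $P/J$ of width one could be added to $J$.
\end{proof}

\subsection{Centrally thin and thick polytopes}

\begin{definition}
A Gorenstein polytope is {\em centrally thin} if it has Calabi-Yau dimension $-1$ and is not a join. A $\Q$-Gorenstein polytope is {\em thick} if it has no centrally thin free factor.
\end{definition}

The definition in \cite{KN26} only excludes so-called Gorenstein joins. Free joins of Gorenstein polytopes are of this kind, so the two definitions agree by Theorem~\ref{main}(i) below. The next two results are proved in Section~3.

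\begin{proposition}\label{prop:split}
Centrally thin polytopes are compressed. If $P$ has a $1$-packing of negative surplus, then it has a centrally thin free factor.
\end{proposition}

\begin{proposition}\label{prop:thick}
The polytope $P$ is thick if and only if $n_A\ge0$ for all sets $A$ of components. If $P$ is thick and $n_A=0$, then $2\eta_A\in\Nb$, and all facets in $W_A$ have width at most two.
\end{proposition}

\subsection{The decomposition theorem and its applications}

\begin{theorem}\label{main}
Let $P$ be a $\Q$-Gorenstein polytope of Calabi-Yau dimension $n$. Then $P$ is the free join of uniquely determined faces $T_1,\dots,T_k,R$, where $k\ge0$, the $T_i$ are centrally thin, and $R$ is thick or empty.
\begin{enumerate}
\item The $T_i$ are compressed, and $n(R)=n+k\ge0$.
\end{enumerate}
Suppose that $R\neq\emptyset$. Let $J$ be a maximal $1$-packing of $R$, with core $Q:=R/J$.
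\begin{enumerate}[start=2]
\item We have $0\le\sigma(J)\le n(R)$ and $0\le n(Q)\le n(R)$.
\item The core $Q$ has at least $\dim Q+1-20\,n(Q)$ apexes of height two.
\item If $n(R)<1$, then $\sigma(J)=0$, and there are two possibilities. Either $n(R)=0$, and $Q$ is empty or a simplex whose facets all have width two. Or $n(R)=\frac23$, and $Q$ is a simplex with two facets of width three and all others of width two.
\end{enumerate}
\end{theorem}

Thus, in every Calabi-Yau dimension, $R$ consists of $|J|$ Cayley factors whose sum has dimension at most $|J|+n(R)$, and of a core. The core is a join of apexes and one face of dimension less than $20\,n(R)$. If $R$ is Gorenstein with $n(R)=0$, a nonempty core is one of the simplices described in \cite{Tsu26}.

To recover the main theorem of Knupfer and Nill \cite[Theorem~2.17]{KN26}, let $P$ be Gorenstein with $q:=-n\ge1$. Then $k\ge q$, and the free join of $T_{q+1},\dots,T_k,R$ is empty or Gorenstein of Calabi-Yau dimension zero.

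\begin{proof}[Proof of Theorem~\ref{index}]
We have $n<1$, and $P=T_1$ or $P=R$. The first alternative gives case (i). In the second, $n\in\{0,\frac23\}$ by Theorem~\ref{main}(iv). For $n=0$, the widths are bounded by Proposition~\ref{prop:thick}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bj}]
Centrally thin polytopes have even dimension. If $P$ is not a lattice pyramid, then no $T_i$ is a point. Hence $D\ge3k\ge-3n=6r-3D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{apex}]
Without facets of width one, we have $k=0$, $J=\emptyset$ and $Q=P$. Now apply Theorem~\ref{main}(ii) and (iii). The inequality $r>\frac{19}{40}D$ is equivalent to $D>20n$.
\end{proof}

For the last application, let $P$ be Gorenstein. Write $\ell^*_F$ for the local $h^*$-polynomial of a face $F$, and $F^*$ for the dual face of $P^\times$. Let $\codeg F$ be the least height of a lattice point in the relative interior of the cone over $F$. We set $\ell^*_\emptyset=1$ and $\codeg\emptyset=0$. By definition,
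\[
\Est(P;u,v)=(uv)^{-r}\sum_{\emptyset\le F\le P}(-u)^{\dim F+1}\,\ell^*_F(u^{-1}v)\,\ell^*_{F^*}(uv).
\]
We use the following facts.
\begin{enumerate}[label=(\alph*)]
\item We have $\ell^*_F(t)=t^{\dim F+1}\ell^*_F(t^{-1})$, and $\ell^*_F$ has no terms of degree less than $\codeg F$. The leading and constant coefficients of $\Est$ agree \cite[Section~2.2 and Proposition~3.2]{NS13}.
\item If $F$ is Gorenstein and $\ell^*_F\ne0$, then $\ell^*_F$ has degree $\dim F+1-\codeg F$ and leading coefficient $1$ \cite[Proposition~6.9]{BKN23}.
\item For a Gorenstein polytope, the conditions $\Est\ne0$, $\ell^*\ne0$ and thickness are equivalent \cite[Theorems~1.5 and~2.18]{KN26}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{stringy}]
By (c), $P$ is thick. The numbers $n_A$ are the same for $P$ and $P^\times$, so $P^\times$ is thick by Proposition~\ref{prop:thick}. Let $\mathcal A$ be the family of sets $A$ of components with $\xi_A\in\Mb$ and $\eta_A\in\Nb$.

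Fix a face $F$, and put $i:=\codeg F$ and $j:=\codeg F^*$. By (a), every monomial in the summand of $F$ has $v$-degree at least $i+j-r$. We recall from \cite{NS13} why $i+j\ge r$, and determine when equality holds. Let $p$ and $q$ be lattice points of heights $i$ and $j$ in the relative interiors of the cones over $F$ and $F^*$. Write $\xi$ and $\eta$ as positive combinations of $V$ and $W$. Let $\xi_1$ and $\eta_1$ collect the terms outside $F$ and $F^*$. Since $\pro{\eta-\eta_1}{\xi-\xi_1}=0$, we get
\[
r+\pro{\eta_1}{\xi_1}=\pro{\eta_1}{\xi}+\pro{\eta}{\xi_1}\le\pro{\eta_1}{p}+\pro{q}{\xi_1}=i+j.
\]
Suppose $i+j=r$. Then $\pro{\eta_1}{\xi_1}=0$, so $F=F_A$ for some $A$. Equality in the middle forces $p=\xi_A$ and $q=\eta-\eta_A$. Hence $A\in\mathcal A$.

Conversely, let $A\in\mathcal A$. Then $F_A$ and $F_A^*$ are empty or Gorenstein, with codegrees adding up to $r$. By Proposition~\ref{prop:thick} they are thick when nonempty. By (a)--(c), their local $h^*$-polynomials start with the terms $t^i$ and $t^j$. Therefore
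\[
\Est(P;u,0)=\sum_{A\in\mathcal A}(-u)^{n_A}.
\]
The family $\mathcal A$ is closed under taking complements, which replaces $n_A$ by $n-n_A$. This proves the second assertion.

The constant coefficient counts the $A\in\mathcal A$ with $n_A=0$. Let $A,A'$ be two such sets. Every component contributes a nonnegative amount, so $n_{A\cap A'}=n_{A\triangle A'}=0$. Proposition~\ref{prop:thick} shows that
\[
\eta_{A\triangle A'}=\eta_A+\eta_{A'}-2\eta_{A\cap A'}\in\Nb.
\]
The same argument for $P^\times$ gives $\xi_{A\triangle A'}\in\Mb$. So the sets being counted form a group under symmetric difference, and its order is a power of two.
\end{proof}

\subsection{Limits of the theorem}

\begin{example}\label{ex:hypothesis}
The condition $\pro w\xi=1$ cannot be weakened to either inequality. First, $P=\Delta_{d-1}\times[0,1]$ is not a join for $d\ge2$, although $dP$ has a lattice point at distance at least one from all facets.

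For the other inequality, consider the cone of nonnegative solutions of
\[
x_{i3}+x_{i4}=x_{i1}+x_{i2}+x_0\qquad(1\le i\le k),
\]
with height $x_0+\sum_i(x_{i1}+x_{i2})$. It is the cone over a lattice polytope $P$ of dimension $d=3k$. The vertices are the vectors $e_{ia}+e_{ib}$ and $e_0+\sum_ie_{ib_i}$ with $a\in\{1,2\}$ and $b,b_i\in\{3,4\}$. The facets are given by the coordinates, so $P$ has only one component. The point with $x_0=0$ and all $x_{ij}=1$ lies in $2kP$ and has distance at most one from all facets. For $k\ge3$ we have $2k>\frac{d+2}{2}$.
\end{example}

\begin{example}\label{ex:constant}
For odd $m$, consider the cone of nonnegative solutions of
\[
2(y_i+y_i')=x_0+x_{i1}+x_{i2}+x_{i3}\qquad(1\le i\le m).
\]
Take half the sum of the $x$-coordinates as the height, and take the lattice of integral solutions of integral height. At every vertex, one $x$-coordinate is $2$ and the others vanish. The facets are given by the coordinates, and the all-ones vector is a lattice point. So we get a Gorenstein polytope with $D=4m+1$, index $\frac{3m+1}{2}$ and $n=m$, which is not a join.

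Its dual is not a join either, and it has no facet of width one. Free joins of copies of the dual for $m=1$ satisfy $D=5n$, that is, $r=\frac25D$. They have no apex and no facet of width one.
\end{example}

\section{From packings to free joins}

\subsection{Counting large coefficients}

Let $A$ be a set of components. A {\em basic expression} of $\eta_A$ is an equation $\eta_A=\sum_{w\in B}b_ww$, where $B\subset W_A$ is a basis of $\lin W_A$ and all $b_w\ge0$. The nonnegative expressions of $\eta_A$ in terms of $W_A$ have coefficient sum $\pro{\eta_A}{\xi_A}$. So they form a polytope, whose vertices are the basic expressions. This polytope contains a strictly positive point. Hence each $w\in W_A$ has a positive coefficient in some basic expression.

\begin{lemma}\label{lem:count}
Fix a basic expression of $\eta_A$. For $\frac12<\theta\le1$ put
\[
J_\theta:=\{w\in B: b_w\ge\theta\},\qquad K_\theta:=\{w\in B: b_w\le1-\theta\}.
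\]
Then $J_\theta$ is a $1$-packing, and $|K_\theta|-|J_\theta|\ge\sigma(J_\theta)$. In case of equality, $b_w=1$ on $J_\theta$ and $b_w=0$ on $K_\theta$. Moreover,
\begin{equation}\label{eq:integral}
n_A=2\int_{1/2}^1\bigl(|K_\theta|-|J_\theta|\bigr)\,d\theta.
\end{equation}
\end{lemma}

\begin{proof}
Each vertex $v$ of $F_A$ satisfies $\sum_{w\in B}b_w\pro wv=1$, where the $\pro wv$ are nonnegative integers. The other vertices are annihilated by $B$. Thus all $b_w\le1$, and $J_\theta$ is a $1$-packing.

If $v$ is missed by an element of $J_\theta$, then every other element of $B$ that misses $v$ lies in $K_\theta$. Use $B$ as coordinates on $\lin F_A$. Then $L_{J_\theta}$ lies in the coordinate subspace indexed by $J_\theta\cup K_\theta$, which proves the inequality. In case of equality, $L_{J_\theta}$ is this whole subspace. Since $\eta_A-\chi_{J_\theta}$ vanishes on $L_{J_\theta}$, its coefficients on $J_\theta\cup K_\theta$ are then zero.

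Finally, $n_A=\sum_{w\in B}(1-2b_w)$, and each $w\in B$ contributes $1-2b_w$ to the right side of \eqref{eq:integral}.
\end{proof}

\subsection{Packings of negative surplus}

We need the nonnegativity of the mixed degree \cite[Proposition~4]{Nil20}, in the following form. {\em If the Minkowski sum of $m$ lattice polytopes has dimension less than $m$, then the sum of some nonempty subfamily has a lattice point in its relative interior.}

\begin{lemma}\label{lem:split}
Let $J$ be minimal under inclusion among the $1$-packings of negative surplus. Then $\sigma(J)=-1$, and $T:=\conv(V_J)$ is a component of $P$. It is centrally thin, and its distinguished point is the summand of $\xi$ in $L_J$.
\end{lemma}

\begin{proof}
Each $P_w$ lies in one component, and the surplus is additive over different components. By minimality, $V_J$ lies in a single component. Removing an element from $J$ lowers $\dim L_J$ by at least one, so minimality also gives $\sigma(J)=-1$.

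Since $\dim\sum_{w\in J}P_w<|J|$, there are $\emptyset\ne I\subset J$ and a lattice point $p$ in the relative interior of $\sum_{w\in I}P_w$. The point $p$ has height $|I|$ and is a positive combination of all of $V_I$. Write $\xi$ as a positive combination of all of $V$, and let $\xi'$ collect the terms in $V_I$. Then
\[
\pro\eta{\xi'}=\pro{\chi_I}{\xi'}=\pro{\chi_I}{\xi}=|I|.
\]

Let $w\in W$. If $w$ vanishes on $V_I$, then it vanishes on $p$ and on $\xi'$. Otherwise, integrality gives
\begin{equation}\label{eq:compare}
\pro wp\ge1=\pro w\xi\ge\pro w{\xi'}.
\end{equation}
Thus $p-\xi'$ is a point of $C$ of height zero. So $p=\xi'$, and equality holds in \eqref{eq:compare}. This means that a facet missing a vertex in $V_I$ misses no vertex outside $V_I$. Hence $V_I$ is the vertex set of a union of components.

As $V_I\subset V_J$, we conclude that $I=J$ and that $T$ is a component. The summand of $\xi$ in $L_J$ is the lattice point $p$. So $T$ is Gorenstein of index $|J|$, and $n(T)=\sigma(J)=-1$.
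\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
First let $P$ be centrally thin. A $1$-packing $J$ of negative surplus contains a minimal one, say $J'$. Lemma~\ref{lem:split} gives $V_{J'}=V$. Hence $J=J'$, $\chi_J=\eta$ and $\sigma(J)=-1$.

Take any basic expression of $\eta$. By what we just showed, the integrand in \eqref{eq:integral} is at least $-1$. Since $n=-1$, it equals $-1$ for almost all $\theta$. For such $\theta$ we have $\sigma(J_\theta)<0$, so $\chi_{J_\theta}=\eta$. Thus all coefficients of the basic expression are $0$ or $1$. Every facet occurs with a positive coefficient in some basic expression, and therefore has width one.

Now let $P$ have a $1$-packing of negative surplus. Lemma~\ref{lem:split} provides a centrally thin component $T$. By the first part, the facets of $P$ that miss a vertex of $T$ take only the values $0$ and $1$ on $V$. Choose a complete flag $\{0\}=C_0\subset\dots\subset C_t$ of faces of the cone over $T$. Choose vertices $v_i\in C_i\setminus C_{i-1}$, and facets $w_i$ that vanish on $C_{i-1}$ and miss $v_i$. The matrix $(\pro{w_i}{v_j})$ is triangular with ones on the diagonal. Hence
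\[
\Mb=(\Z v_1\oplus\dots\oplus\Z v_t)\oplus\bigl(\Mb\cap\{w_1,\dots,w_t\}^\perp\bigr).
\]
The first summand spans $\lin T$, and the second spans the same space as the vertices outside $T$. So $T$ is a free factor.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thick}]
A centrally thin free factor is a component with $n_A=-1$. Conversely, let $P$ be thick. By Proposition~\ref{prop:split}, all surpluses are nonnegative. So the integrand in \eqref{eq:integral} is nonnegative, and $n_A\ge0$.

If $n_A=0$, the integrand vanishes for $\theta$ slightly larger than $\frac12$. The equality case of Lemma~\ref{lem:count} then shows that every basic expression of $\eta_A$ has coefficients in $\{0,\frac12,1\}$. Hence $2\eta_A\in\Nb$. Every $w\in W_A$ has coefficient at least $\frac12$ in some basic expression, so its width is at most two.
\end{proof}

\section{The structure of cores}

In Sections~4.1 and~4.2, $P$ is a $\Q$-Gorenstein polytope without facets of width one.

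\subsection{Maximal $2$-packings}

Fix a $2$-packing $H$ that is maximal under inclusion, and put
\[
\eta':=\eta-\tfrac12\chi_H,\qquad \rho:=\pro{\eta'}{\xi}=r-\tfrac12|H|.
\]
On $V$ the functional $\eta'$ takes values in $\{0,\frac12,1\}$. Let $\Phi$ be the face of $C^\vee$ that contains $\eta'$ in its relative interior, and let $f:=\dim\Phi$. A vertex $v$ is annihilated by $\Phi$ if and only if $\pro{\chi_H}{v}=2$.

Each $w\in H$ has width exactly two. Choose a vertex $g_w$ with $\pro w{g_w}=2$. It is annihilated by $\Phi$ and by $H\setminus\{w\}$. Hence $H$ is linearly independent modulo $\lin\Phi$, and the space $E:=\lin H\oplus\lin\Phi$ has codimension $z:=D-|H|-f\ge0$.

\begin{lemma}\label{lem:third}
In every nonnegative expression $\eta'=\sum_{w\in W}b_ww$, all $b_w\le\frac13$. Consequently,
\[
3\rho\le f\qquad\text{and}\qquad n=z+f-2\rho\ge z+\tfrac f3\ge0.
\]
\end{lemma}

\begin{proof}
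Suppose $b_w>\frac13$. Then $w\in\Phi$, so $w\notin H$. For each vertex $v$ we have $b_w\pro wv\le\pro{\eta'}{v}$. Checking the three possible values of $\pro{\eta'}{v}$ gives
\[
\pro wv\le2\pro{\eta'}{v}=2-\pro{\chi_H}{v}.
\]
So $H\cup\{w\}$ is a $2$-packing, a contradiction. By Carath\'eodory's theorem there is an expression with at most $f$ terms, and its coefficients add up to $\rho$. Finally, $n=D-|H|-2\rho$.
\end{proof}

\begin{proposition}\label{prop:small}
If $n<1$, then $P$ is a simplex. Either $n=0$ and all facets have width two, or $n=\frac23$, two facets have width three, and the others have width two.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:third} gives $z=0$ and $f\le2$. So $\Phi$ is spanned by $f$ facets $w_i$, and $\eta'=\sum_ib_iw_i$ with $0<b_i\le\frac13$. For each $i$ there is a vertex $v_i$ missed by $w_i$ and by no other $w_j$. Since $b_i\pro{w_i}{v_i}\in\{\frac12,1\}$, we have $b_i=1/k_i$ for an integer $k_i\ge3$.

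Note that $2\eta'\in\Nb$. As $w_1$ is primitive, this excludes $f=1$. If $f=0$, then $n=0$. Let $f=2$ and $k_1\le k_2$. Then $n=2-\frac2{k_1}-\frac2{k_2}<1$ forces $k_1=3$ and $k_2\le5$. Moreover,
\[
\tfrac{2k_2}{3}\,w_1=2k_2\eta'-2w_2\in\Nb,
\]
so $k_2=3$ and $n=\frac23$. It follows that $\pro{w_i}{v_i}=3$, and that $v_i$ is annihilated by $H$.

In both cases, $H$ and the $w_i$ form a basis of $\Nb_\R$ that is nonnegative on $C$. The vertices $g_w$ and $v_i$ are positive multiples of the dual basis vectors. Hence they span $C$.
\end{proof}

\subsection{Finding apexes}

We will twice use a theorem of Steinitz: a finite set that positively spans $\R^k$ has a positively spanning subset with at most $2k$ elements, see \cite{Dav54}. Recall that a finite set is positively spanning if and only if it spans linearly and satisfies a linear relation with all coefficients positive.

The first step discards few elements of $H$, so that no vertex is missed by two of the remaining ones.

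\begin{lemma}\label{lem:pure}
There is a subset $H_0\subset H$ with $D-|H_0|\le5n$ such that the $g_w$ with $w\in H_0$ are the only vertices $v$ with $\pro{\chi_{H_0}}{v}=2$.
\end{lemma}

\begin{proof}
Since $\eta\in E$, the set $W$ positively spans $\Nb_\R/E$. Choose a positively spanning subset $U\subset W$ with $|U|\le2z$. There are real numbers $\lambda_u>0$ and $h_w$ such that $\sum_{u\in U}\lambda_uu-\sum_{w\in H}h_ww\in\lin\Phi$. Hence
\begin{equation}\label{eq:relation}
\sum_{u\in U}\lambda_u\pro uv=\sum_{w\in H}h_w\pro wv\qquad\text{for all $v\in V$ with $\pro{\chi_H}{v}=2$.}
\end{equation}
Taking $v=g_w$ shows that $h_w\ge0$. Let $H_0$ be the set of those $w\in H$ that miss some vertex $v$ with $\pro{\chi_H}{v}=2$ and $\pro{\chi_U}{v}=0$. By \eqref{eq:relation}, $h_w=0$ for all $w\in H_0$.

Let $v$ be a vertex with $\pro{\chi_{H_0}}{v}=2$. It is annihilated by $\Phi$ and $H\setminus H_0$, and then also by $U$, by \eqref{eq:relation}. This applies in particular to the $g_w$ with $w\in H_0$. As $U\cup\Phi\cup H$ spans $\Nb_\R$, we obtain $v=\frac12\sum_{w\in H_0}\pro wv\,g_w$. Since $v$ is a vertex, it is one of the $g_w$.

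To bound $|H\setminus H_0|$, we claim that
\[
\psi:=2\chi_U+2\eta'-\chi_{H\setminus H_0}\in C^\vee.
\]
It suffices to check a vertex $v$ missed by an element of $H\setminus H_0$. If $\pro{\chi_H}{v}=1$, then $\pro{2\eta'}{v}=1$. If $\pro{\chi_H}{v}=2$, then $\pro{\chi_U}{v}\ge1$ by the definition of $H_0$. In both cases $\pro\psi v\ge0$.

Evaluating $\psi$ at $\xi$ gives $|H\setminus H_0|\le4z+2\rho$. Using $3\rho\le f$, we conclude that
\[
D-|H_0|\le5z+f+2\rho\le5(z+f-2\rho)=5n.\qedhere
\]
\end{proof}

Put $e:=D-|H_0|$. Lemma~\ref{lem:pure} has two consequences that we use freely. Every vertex is missed by at most one element of $H_0$. Every vertex other than $g_w$ that is missed by $w\in H_0$ has distance one from $w$.

\begin{lemma}\label{lem:few}
At most $3e$ facets in $H_0$ miss more than one vertex.
\end{lemma}

\begin{proof}
Write $\xi=\sum_{v\in S}a_vv$ with $S\subset V$ linearly independent and all $a_v>0$. Each $w\in H_0$ misses a vertex of $S$. Let $l$ be the number of those that miss at least two vertices of $S$. Then $|S|\ge|H_0|+l$, so
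\begin{equation}\label{eq:quotient}
\dim(\Mb_\R/\lin S)\le e-l.
\end{equation}
Let $H_1$ be the set of $w\in H_0$ that miss more than one vertex of $P$, but only one vertex $v_w$ of $S$. We have to show that $l+|H_1|\le3e$.

For $w\in H_1$ we have $a_{v_w}\pro w{v_w}=1$. So $s_w:=2a_{v_w}v_w$ equals $v_w$ or $2v_w$. It is a lattice point with $\pro w{s_w}=2$. For every $u\in W$, the equation $\pro u\xi=1$ gives
\begin{equation}\label{eq:budget}
\sum_{w\in H_1}\pro u{s_w}\le2.
\end{equation}

\smallskip\noindent{\em Step 1: a parity count.}
Let $\mathcal L$ be the family of subsets $X\subset H_1$ such that $\sum_{w\in X}\pro u{s_w}$ is even for all $u\in W$. It is an $\mathbb F_2$-vector space under symmetric difference. Each $w\in H_1$ has a vertex $t_w$ at distance one, and $s_w-2t_w$ lies in the lattice $\Mb\cap H_0^\perp$ of rank $e$. So the classes of the $s_w$ span a subspace of $\Mb/2\Mb$ of dimension at most $e$. Therefore
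\[
\kappa:=\dim\mathcal L\ge|H_1|-e.
\]

Let $X\in\mathcal L$ and $u\in W$. By \eqref{eq:budget}, the set $\{w\in H_1:\pro u{s_w}>0\}$ is either contained in $X$ or disjoint from $X$. It follows that $\mathcal L$ is closed under intersections. Hence its minimal nonempty members are pairwise disjoint and form a basis $X_1,\dots,X_\kappa$.

\smallskip\noindent{\em Step 2: bounding $\kappa$.}
Fix $i$ and some $w_0\in X_i$. The facet $w_0$ misses a vertex $v'\ne v_{w_0}$. Choose a facet $u_i$ that contains $v'$ and misses $v_{w_0}$. Then $u_i\ne w_0$, and so $u_i\notin H_0$. The sum $\sum_{w\in X_i}\pro{u_i}{s_w}$ is positive and even, so it equals $2$. Since $\pro{u_i}{\xi}=1$, the facet $u_i$ misses no vertex of $S$ apart from the $v_w$ with $w\in X_i$. Consequently,
\[
\delta_i:=u_i-\tfrac12\sum_{w\in X_i}\pro{u_i}{s_w}\,w
\]
vanishes on $S$. It is nonzero, because $u_i$ spans an extreme ray of $C^\vee$ and does not belong to $H_0$.

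As $\xi\in\lin S$, the set $V$ positively spans $\Mb_\R/\lin S$. By \eqref{eq:quotient}, it has a positively spanning subset $V'$ with $|V'|\le2(e-l)$. Each $\delta_i$ is negative on some vertex in $V'$, and this vertex must be missed by an element of $X_i$. The $X_i$ are disjoint, so these vertices are distinct. Thus $\kappa\le2(e-l)$, and
\[
l+|H_1|\le l+e+\kappa\le3e.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:apex}
The polytope $P$ has at least $D-20n$ apexes of height two.
\end{corollary}

\begin{proof}
At least $|H_0|-3e=D-4e\ge D-20n$ facets $w\in H_0$ miss only the vertex $g_w$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
If $P$ is not thick, split off a centrally thin free factor. The complementary factor is empty or $\Q$-Gorenstein, so the decomposition exists by induction on the dimension. By Proposition~\ref{prop:thick}, the $T_i$ are exactly the components of $P$ with $n_A<0$. This proves uniqueness. Part (i) follows from Propositions~\ref{prop:split} and~\ref{prop:thick}, together with the additivity of $n_A$.

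Since $R$ is thick, Proposition~\ref{prop:split} gives $\sigma(J)\ge0$. By Lemma~\ref{lem:core}, $Q$ is empty or a $\Q$-Gorenstein polytope without facets of width one, and $n(Q)=n(R)-\sigma(J)$. This number is nonnegative by Lemma~\ref{lem:third}, which proves (ii). Part (iii) is Corollary~\ref{cor:apex} applied to $Q$.

Finally, let $n(R)<1$. The integer $\sigma(J)$ then vanishes by (ii), so $n(Q)=n(R)$. Part (iv) now follows from Proposition~\ref{prop:small}.
\end{proof}

\end{document}
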